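# A short proof of well-posedness for quadratic multidimensional type-I BSVIEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hernández proved that a multidimensional quadratic backward stochastic Volterra integral equation (BSVIE) with diagonal terms is well posed for small data, and is equivalent to an infinite system of BSDEs. We give a short proof from first principles. It treats both cases of the theorem together, keeps the stated constants, and gives uniqueness in a larger class.

## 1. Introduction

We study the $\mathbb R^d$-valued equation

$$
Y^s_t=\xi(s)+\int_t^T f_r(s,Y^s_r,Z^s_r,Y^r_r,Z^r_r)\,dr-\int_t^T (Z^s_r)^\top dX_r-\int_t^T dN^s_r,\qquad s,t\in[0,T]. \tag{V}
$$

**Known results.** Multidimensional quadratic BSDEs with bounded data may have no solution [4]. Tevzadze [10] solved them for small data by a contraction in a BMO ball. Quadratic BSVIEs without the term $Z^r_r$ are treated in [9] in dimension one, and in [3] under structural conditions.

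For equations containing $Z^r_r$, Hernández and Possamaï [7] treated Lipschitz generators, and Lei and Pun [8] developed an approach by Malliavin calculus. The multidimensional quadratic case is the main theorem of Hernández [6, Theorem 4.3].

The proof in [6] is the only one I know. It starts from the Lipschitz theory of [7] and runs a contraction on a nine-component space, once for each of two growth conditions. Each run uses twenty or more Young parameters, which are then optimised.

**What is new.** The proof below has three ingredients.

1. The hypotheses of [6] force $f$ to be affine in $(Y^s,Z^s)$. The quadratic fixed point therefore involves only the diagonal.
2. Solving a BSDE with a given driver is a bounded linear operation, so it commutes with $\partial_s$. This replaces the differentiability theory of [7].
3. Contraction and invariance of the ball are proved with different exponential weights. The constants of the theorem then enter a single a priori estimate.

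Apart from the Girsanov normalisation below, the tools are Itô's formula, the Kunita–Watanabe decomposition, Fubini's theorem, Gronwall's lemma and Banach's fixed point theorem. No result on BSDEs or BSVIEs is assumed.

The small-ball idea is Tevzadze's, and exponential weights are classical [2]. The identity in Lemma 3 is from [7]; see also [5] on the diagonal process. Lemma 4 is related to the observation in [8] that the differentiated equation is in general not Lipschitz. The more general systems of [6, §3] are not needed and are not treated here.

Section 5, which is not needed for the theorem, shows that the same linear estimate handles generators that are quadratic in $(Y^s,Z^s)$ as well.

## 2. The theorem

### Spaces

The filtration satisfies the usual conditions, and $E_\tau$ denotes conditional expectation given $\mathcal F_\tau$. The process $X$ is a continuous $\mathbb R^n$-valued martingale with $d\langle X\rangle_t=\sigma_t\sigma_t^\top dt$ and $\sigma$ bounded. For variables $z\in\mathbb R^{n\times d}$, we write $|z|$ for $|\sigma_t^\top z|$.

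For $k\ge0$ and $j=1,2$, with suprema over stopping times, put

$$
\|H\|_{\infty,k}=\Big\|\sup_t e^{kt/2}|H_t|\Big\|_{L^\infty},\qquad
\|H\|_{j,k}^j=\sup_\tau\Big\|E_\tau\!\int_\tau^T\big(e^{kr/2}|H_r|\big)^jdr\Big\|_{L^\infty},
$$

$$
\|N\|_{\mathrm{BMO},k}^2=\sup_\tau\Big\|E_\tau\!\int_{[\tau,T]}e^{kr}\,d[N]_r\Big\|_{L^\infty},
$$

where $[N]$ is the trace of the quadratic variation. These norms increase with $k$, and all values of $k$ give equivalent norms. They define the following Banach spaces:

- $\mathcal S$, the bounded càdlàg adapted processes;
- $\mathcal L^j$, the progressive processes with $\|H\|_{j,0}<\infty$ (integrands are taken predictable);
- $\mathcal M$, the BMO martingales that start at $0$ and are orthogonal to $X$.

Write $\partial=\partial_s$. A continuous curve $s\mapsto Y^s\in\mathcal S$ has a version that is continuous in $s$ uniformly in $(t,\omega)$. We use it to define $Y^\Delta_t=Y^t_t$. For a curve in $\mathcal L^j$ that is the integral of a density $\partial H$, we set

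$$
H^\Delta_t=H^T_t-\int_t^T\partial H^s_t\,ds .
$$

This equals $H^t_t$ when $H$ is pathwise $C^1$ in $s$.

As in [6], a *solution* of (V) is a continuous curve $(Y^s,Z^s,N^s)$ in $\mathcal S\times\mathcal L^2\times\mathcal M$ such that $Z$ has a density and (V) holds. The ball $\mathcal B_R$ is defined by

$$
\|(Y,Z,N)\|_\star^2:=\sup_s\|Y^s\|_{\infty,c}^2+\sup_s\|Z^s\|_{2,c}^2+\|Z^\Delta\|_{2,c}^2+\sup_s\|N^s\|_{\mathrm{BMO},c}^2\le R^2 .
$$

We write $(Y,Z,N)=\Gamma(\zeta,F)$ to mean

$$
Y_t=\zeta+\int_t^TF_r\,dr-\int_t^TZ_r^\top dX_r-\int_t^TdN_r,\qquad t\in[0,T].
$$

For $f=f_t(s,y,z,u,v)$, let

$$
\nabla f_t(s,y,z,u,v,p,q)=\partial_sf+\partial_yf\,p+\partial_zf\,q .
$$

The system associated with (V) in [6] is

$$
\begin{aligned}
(\mathcal Y,\mathcal Z,\mathcal N)&=\Gamma\big(\xi(T),\ (f_t(t,\mathcal Y_t,\mathcal Z_t,Y^\Delta_t,Z^\Delta_t)-\dot Y^t_t)_t\big),\\
(Y^s,Z^s,N^s)&=\Gamma\big(\xi(s),\ f(s,Y^s,Z^s,\mathcal Y,\mathcal Z)\big),\\
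(\dot Y^s,\dot Z^s,\dot N^s)&=\Gamma\big(\partial\xi(s),\ \nabla f(s,Y^s,Z^s,\mathcal Y,\mathcal Z,\dot Y^s,\dot Z^s)\big).
\end{aligned}\tag{S}
$$

Each triple lies in $\mathcal S\times\mathcal L^2\times\mathcal M$, the last two are continuous in $s$, and $Z$ has a density. By Lemma 2, nothing changes if the orthogonal martingales are only required to be square integrable.

### Hypotheses

Throughout, $\delta$ denotes the difference between two values $x$ and $\tilde x$. The free term is $\mathcal F_T$-measurable and $f$ is progressive.

**(H1)** The function $f$ is $C^1$ in $(s,y,z)$, uniformly in $(t,\omega,u,v)$. The function $\xi$ is $C^1$ in $s$, uniformly in $\omega$.

**(H2)** When only $(z,v,q)$ vary,
$$|\delta f|+|\delta\nabla f|\le L\sum_{x\in\{z,v,q\}}(|x|+|\tilde x|)|\delta x|.$$

**(H3)** When only $(y,u,p)$ vary,
$$
|\delta f|+|\delta\nabla f|\le
\begin{cases}
L_y|\delta y|+L_u|\delta u|+L_p|\delta p|&\text{in case (i)},\\[2pt]
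L\sum_{x\in\{y,u,p\}}(|x|+|\tilde x|)|\delta x|&\text{in case (ii)}.
\end{cases}
$$

Here $L$ is the constant $L_\star$ of [6]. That paper also allows $f$ to contain a term $z^\top\sigma\phi$, where $\sigma\phi$ is the drift produced by a BMO change of measure. Girsanov's theorem absorbs this term into $dX$. As in [6, §3.1], we make this change first and compute all norms under the new measure.

Let $f^0_t(s)=f_t(s,0,0,0,0)$. The size of the data is measured by

$$
\alpha=e^{cT/2}\sup_s\|\xi(s)\|_{L^\infty},\qquad
\alpha'=e^{cT/2}\sup_s\|\partial\xi(s)\|_{L^\infty},\qquad
\alpha_T=e^{cT/2}\|\xi(T)\|_{L^\infty},
$$

$$
\beta=\sup_s\|f^0(s)\|_{1,c},\qquad
\beta'=\sup_s\|\partial f^0(s)\|_{1,c},\qquad
\beta_\Delta=\|(f^0_t(t))_t\|_{1,c}.
$$

For $\kappa=7$, the numerical hypotheses of [6] provide positive numbers $\gamma$, $\varepsilon=\varepsilon_1+\varepsilon_2$ and $\varepsilon_3,\dots,\varepsilon_6$ with the following properties.

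**(H4)** We have
$$
\alpha_T^2+2\alpha^2+(1+\varepsilon)\alpha'^2+\varepsilon_3\beta_\Delta^2+(\varepsilon_4+\varepsilon_5)\beta^2+(\varepsilon+\varepsilon_6)\beta'^2\le\gamma R^2/7,
$$
with $\gamma\le1-7/\varepsilon_j$ for $j=3,4,5$. In addition:

| | case (i) | case (ii) |
|---|---|---|
| $R^2<$ | $1/(168\cdot7\,L^2)$ | $1/(336\cdot7\,L^2\max\{2,T^2\})$ |
| $(\sqrt{\varepsilon+21}+\sqrt{21})^2\le$ | $196$ | $392$ |
| $c\ge$ | $\max\{(8+2T)L_y,\ (4+2T)L_u,\ 2L_u+7T/\varepsilon\}$ | $7T/\varepsilon$ |

The paper [6] imposes further lower bounds on $c$ and measures $f^0$ in a larger norm. We need neither.

The restriction on $\gamma$ is omitted from the statement in [6], but its proof requires it: see the condition $\gamma<C_\varepsilon$ in [6, §6, Step 1(iv)]. Some restriction is necessary, since otherwise $f=0$ with a large constant $\xi$ is a counterexample.

### Statement

Put $\theta=1$ in case (i) and $\theta=1+T$ in case (ii), and let $\rho=1/(7\theta L)$. Since $(1+T)^2\le\frac32(2+T^2)\le3\max\{2,T^2\}$, in both cases

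$$
\theta LR<1/28,\qquad\text{that is,}\qquad 4R<\rho. \tag{1}
$$

Call $(u,v)\in\mathcal S\times\mathcal L^2$ *small* if $\|v\|_{2,0}\le\rho$ and, in case (ii) only, also $\|u\|_{\infty,0}\le\rho$.

**Theorem 1.** *Assume (H1)–(H4), in case (i) or case (ii).*

*(a) Equation (V) has a solution in $\mathcal B_R$.*

*(b) It is the only solution for which $(Y^\Delta,Z^\Delta)$ is small. In particular, it is the only solution in $\mathcal B_{4R}$.*

*(c) Every solution of (V) extends to a solution of (S), with $(\mathcal Y,\mathcal Z)=(Y^\Delta,Z^\Delta)$ and $(\dot Y,\dot Z,\dot N)=\partial(Y,Z,N)$. Every solution of (S) for which $(\mathcal Y,\mathcal Z)$ and $(Y^\Delta,Z^\Delta)$ are small arises in this way.*

Thus (V) and (S) are equivalent, and both are uniquely solvable, in classes that contain their balls of radius $R$. This gives [6, Theorem 4.3].

## 3. Three lemmas

**Lemma 2 (the linear equation).** *The map $\Gamma:L^\infty(\mathcal F_T)\times\mathcal L^1\to\mathcal S\times\mathcal L^2\times\mathcal M$ is well defined, linear and bounded. The solution is unique among those with square-integrable martingale part. It satisfies*

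$$
e^{k\tau}|Y_\tau|^2+E_\tau\!\int_{(\tau,T]}\!e^{kr}\big(|Z_r|^2dr+d[N]_r\big)
=E_\tau\Big[e^{kT}|\zeta|^2+\int_\tau^T\!e^{kr}\big(2Y_r\cdot F_r-k|Y_r|^2\big)dr\Big]. \tag{2}
$$

*Let $\mathcal E_k(Y)$ be the supremum over $\tau$ of the $L^\infty$ norm of the left side. Then*

$$
\max\{\|Y\|_{\infty,k}^2,\|Z\|_{2,k}^2\}\le\mathcal E_k(Y),\qquad
\|N\|^2_{\mathrm{BMO},k}\le\mathcal E_k(Y)+3\|Y\|_{\infty,k}^2. \tag{3}
$$

*If $k>0$ and $|F|\le G+H$ with $G,H\ge0$, then*

$$
\mathcal E_k(Y)^{1/2}\le e^{kT/2}\|\zeta\|_{L^\infty}+2\|G\|_{1,k}+\sqrt{T/k}\,\|H\|_{\infty,k}. \tag{4}
$$

*Proof.* Necessarily $Y_t=E_t[\zeta+\int_t^TF_r\,dr]$, and this process is bounded. Also

$$
E\Big(\int_0^T|F_r|\,dr\Big)^2=2E\int_0^T|F_t|\,E_t\Big[\int_t^T|F_r|\,dr\Big]dt\le2\|F\|_{1,0}^2 .
$$

So $Y-Y_0+\int_0^\cdot F_r\,dr$ is a square-integrable martingale. Its Kunita–Watanabe decomposition [1] determines $Z$ and $N$. Itô's formula for $e^{kt}|Y_t|^2$ gives (2), and (2) shows that $\mathcal E_k(Y)<\infty$.

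The first bound in (3) is immediate. The second holds because $N$ and $Y$ have the same jumps, and

$$e^{k\tau}|Y_\tau-Y_{\tau-}|^2\le e^{k\tau}|Y_\tau|^2+3\|Y\|^2_{\infty,k}.$$

Finally, $2|Y|H-k|Y|^2\le H^2/k$. With $m=\mathcal E_k(Y)^{1/2}$, identity (2) therefore gives

$$
m^2\le e^{kT}\|\zeta\|_{L^\infty}^2+2m\|G\|_{1,k}+(T/k)\|H\|_{\infty,k}^2 .
$$

This implies (4). Taking $H=0$ and using (3) shows that $\Gamma$ is bounded. ∎

**Lemma 3 (the diagonal).** *Let $s\mapsto(\zeta^s,F^s)$ be $C^1$ in $L^\infty\times\mathcal L^1$. Then $(Y^s,Z^s,N^s)=\Gamma(\zeta^s,F^s)$ is $C^1$ with derivative $\Gamma(\partial\zeta^s,\partial F^s)$, and*

$$
(Y^\Delta,Z^\Delta,\mathcal N)=\Gamma\big(\zeta^T,\ F^\Delta-(\partial Y)^\Delta\big),\qquad
\mathcal N_t:=N^T_t-\int_0^T\partial N^s_{t\wedge s}\,ds .
$$

*Proof.* The first claim holds because $\Gamma$ is bounded and linear. Let $M^s=\int(Z^s)^\top dX+N^s$. For $s\ge t$,

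$$
\partial Y^s_t=\partial Y^s_s+\int_t^s\partial F^s_r\,dr-(\partial M^s_s-\partial M^s_t).
$$

Insert this in $Y^t_t=Y^T_t-\int_t^T\partial Y^s_t\,ds$ and apply Fubini's theorem. The result is

$$
Y^t_t=\zeta^T+\int_t^T(F^\Delta_r-\partial Y^r_r)\,dr-(\bar M_T-\bar M_t),\qquad
\bar M:=M^T-\int_0^T\partial M^s_{\cdot\wedge s}\,ds .
$$

The last integrand is a bounded right-continuous curve in the Hilbert space of square-integrable martingales, so $\bar M$ belongs to that space. The Kunita–Watanabe decomposition is bounded and linear there, so it commutes with the integral. Hence $\bar M$ has integrand $Z^T-\int_0^T\mathbf 1_{[0,s]}\partial Z^s\,ds=Z^\Delta$ and orthogonal part $\mathcal N$. ∎

**Lemma 4 (the form of the generator).** *Under (H1)–(H3),*

$$f_t(s,y,z,u,v)=A_t(s)y+f_t(s,0,0,u,v)$$

*for a matrix process $A$. In case (i), $A$ and $\partial A$ have operator norm at most $L_y$. In case (ii), $A=0$.*

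*Proof.* In (H2), vary only $q$ and take $\tilde q=0$. This gives $|\partial_zf\,q|\le L|q|^2$. Scaling $q$ to $0$ gives $\partial_zf=0$. In case (ii), the same argument with $p$ gives $\partial_yf=0$.

In case (i), change $(y,u,v)$ while keeping $p$ fixed and $q=0$. By (H2) and (H3), the affine function $p\mapsto\delta(\partial_sf)+\delta(\partial_yf)\,p$ is bounded. So $A=\partial_yf$ does not depend on $(y,u,v)$. The bounds on $A$ and $\partial A$ follow from (H3) with $p=\tilde p=0$. ∎

We can now merge the two cases.

- In case (i), let $\pi(u,v)=v$.
- In case (ii), let $\pi(u,v)=(u,v)$ and put $L_y=L_u=0$.

Then

$$
f_t(s,y,z,u,v)=A_t(s)y+b_t(s,u,w),\qquad w=\pi(u,v),
$$

where in case (ii) we let $b$ depend on $u$ only through $w$. By (H2), (H3) and the Cauchy–Schwarz inequality,

$$
\max\{|\delta b|,|\delta\partial b|\}\le L_u|\delta u|+L(|w|+|\tilde w|)|\delta w|. \tag{5}
$$

By (H1), $\partial A$ and $\partial b$ are continuous in $s$, uniformly in all other variables. We also have

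$$
\|\pi(u,v)\|_{2,k}\le\sqrt\theta\,\max\{\|u\|_{\infty,k},\|v\|_{2,k}\}, \tag{6}
$$

and $\|\pi(u,v)\|_{2,0}\le\sqrt\theta\rho$ whenever $(u,v)$ is small.

## 4. Proof of Theorem 1

Let $K=L_y+L_u$. For $w\in\mathcal L^2$, consider (V) with its quadratic argument frozen:

$$
(Y^s,Z^s,N^s)=\Gamma\big(\xi(s),\ A(s)Y^s+b(s,Y^\Delta,w)\big),\qquad s\in[0,T]. \tag{7}
$$

We seek a fixed point of $\Phi(w):=\pi(Y^\Delta,Z^\Delta)$.

### Step 1. The map $\Phi$ is well defined, and contracts on $\{\|w\|_{2,0}\le\sqrt\theta\rho\}$

Fix $k\ge\max\{8K,\ 4T(2K+1)^2\}$. Give $C^1([0,T];\mathcal S)$ the norm

$$\|y\|_{C^1}=\sup_s\max\{\|y^s\|_{\infty,k},\|\partial y^s\|_{\infty,k}\}.$$

For $y$ in this space, the curve $F^s=A(s)y^s+b(s,y^\Delta,w)$ is $C^1$, both pathwise and in $\mathcal L^1$. Its derivative is

$$\partial F^s=A(s)\,\partial y^s+\partial A(s)\,y^s+\partial b(s,y^\Delta,w).$$

For two inputs $(y,w)$ and $(\tilde y,\tilde w)$, inequality (5) gives

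$$
\max\{|\delta F^s_t|,|\delta\partial F^s_t|\}\le2Ke^{-kt/2}\|\delta y\|_{C^1}+G_t,\qquad G:=L(|w|+|\tilde w|)|\delta w|. \tag{8}
$$

The output $Y^s_t=E_t[\xi(s)+\int_t^TF^s_r\,dr]$ is $C^1$ by Lemma 3. Since $4K/k\le\frac12$, it satisfies

$$
\|\delta Y\|_{C^1}\le\tfrac12\|\delta y\|_{C^1}+\|G\|_{1,k}.
$$

Taking $w=\tilde w$ shows that (7) has exactly one $C^1$ solution, so $\Phi$ is well defined. The solutions for $w$ and $\tilde w$ satisfy $\|\delta Y\|_{C^1}\le2\|G\|_{1,k}$.

By Lemma 3 and (8), $\delta Y^\Delta$ has terminal value $0$ and a driver bounded by $G_t+(2K+1)e^{-kt/2}\|\delta Y\|_{C^1}$. So (4) and the choice of $k$ give

$$\mathcal E_k(\delta Y^\Delta)^{1/2}\le3\|G\|_{1,k}.$$

Now suppose that $\|w\|_{2,0}$ and $\|\tilde w\|_{2,0}$ are at most $\sqrt\theta\rho$. Apply the Cauchy–Schwarz inequality with the whole weight placed on $\delta w$:

$$
\|G\|_{1,k}\le L\big(\|w\|_{2,0}+\|\tilde w\|_{2,0}\big)\|\delta w\|_{2,k}\le\frac{2}{7\sqrt\theta}\,\|\delta w\|_{2,k}. \tag{9}
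$$

By (3) and (6), we conclude that $\|\delta\Phi\|_{2,k}\le\frac67\|\delta w\|_{2,k}$.

### Step 2. The a priori estimate

Let $W=\{w:\|w\|_{2,c}^2\le\theta R^2/4\}$. We show that if $w\in W$, then the solution of (7) lies in $\mathcal B_R$ and $\Phi(w)\in W$.

**Consequences of (H4).** Put $\nu=c-2K$ and $h^2=T/\nu$. Then

$$
2K\le\tfrac34c,\qquad L_u\le\nu,\qquad TK\le\nu,\qquad h^2\le\min\{2\varepsilon/7,\ 31\}. \tag{10}
$$

The first three follow from $c\ge(8+2T)L_y$ and $c\ge(4+2T)L_u$. For the fourth:

- in case (i), $\varepsilon<68$ and $\nu\ge(c-2L_u)/2\ge7T/(2\varepsilon)$;
- in case (ii), $\varepsilon<211$ and $\nu=c\ge7T/\varepsilon$.

Moreover $\gamma<1$ and $\varepsilon_j\ge7/(1-\gamma)\ge28\gamma$ for $j=3,4,5$. Hence

$$
7\alpha_T^2+14\alpha^2+392\beta^2+196\beta_\Delta^2+\tfrac{49}2h^2(\alpha'^2+\beta'^2)\le R^2. \tag{11}
$$

**Bounds on the driver.** By (1), $\|L|w|^2\|_{1,c}\le L\|w\|_{2,c}^2\le\eta:=R/112$. Put

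$$g=\beta+\eta,\qquad g'=\beta'+\eta,\qquad g_\Delta=\beta_\Delta+\eta.$$

By (5), the driver $F$ of (7) satisfies

$$
\begin{aligned}
|F^s|&\le L_y|Y^s|+L_u|Y^\Delta|+G^s, & \|G^s\|_{1,c}&\le g,\\
|\partial F^s|&\le L_y|\partial Y^s|+L_y|Y^s|+L_u|Y^\Delta|+\hat G^s, & \|\hat G^s\|_{1,c}&\le g',\\
|F^\Delta|&\le K|Y^\Delta|+G^\Delta, & \|G^\Delta\|_{1,c}&\le g_\Delta ,
\end{aligned}
$$

where $G^s=|f^0(s)|+L|w|^2$, $\hat G^s=|\partial f^0(s)|+L|w|^2$ and $G^\Delta_t=G^t_t$.

**Supremum bounds.** Let $a_0=\sup_s\|Y^s\|_{\infty,c}$ and $\lambda=e^{-c(T-t)/2}$. From $Y^s_t=E_t[\xi(s)+\int_t^TF^s_r\,dr]$ we get

$$
e^{ct/2}|Y^s_t|\le\lambda\alpha+(1-\lambda)\tfrac{2K}{c}a_0+g\le\max\{\alpha,\tfrac34a_0\}+g .
$$

Hence $a_0\le a:=\max\{\alpha+g,\,4g\}$. This number satisfies

$$
\alpha^2+2ag\le a^2+g^2,\qquad a^2\le\tfrac{16}{15}\alpha^2+16g^2. \tag{12}
$$

Next use $|\partial Y^s_t|\le E_t[|\partial\xi(s)|+\int_t^T|\partial F^s_r|\,dr]$ and iterate in the bounded term $L_y|\partial Y^s|$, as in Gronwall's lemma. This gives

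$$
|\partial Y^s_t|\le E_t\Big[e^{L_y(T-t)}|\partial\xi(s)|+\int_t^Te^{L_y(r-t)}\big(Kae^{-cr/2}+\hat G^s_r\big)dr\Big].
$$

Since $c/2-L_y\ge\nu/2$, the Cauchy–Schwarz inequality yields

$$
e^{ct/2}|\partial Y^s_t|\le\alpha'+g'+Ka\int_t^Te^{-\nu(r-t)/2}dr\le\alpha'+g'+Ka\sqrt{(T-t)/\nu}.
$$

Set $s=t$, square, integrate, and use $TK\le\nu$:

$$
\frac1\nu\int_0^Te^{ct}|\partial Y^t_t|^2dt\le J:=2h^2(\alpha'+g')^2+a^2. \tag{13}
$$

**Energy bounds.** Apply (2) with weight $c$ to $Y^s$ and, by Lemma 3, to $Y^\Delta$. The two integrands satisfy

$$
2Y^\Delta\!\cdot\big(F^\Delta-(\partial Y)^\Delta\big)-c|Y^\Delta|^2\le2|Y^\Delta|G^\Delta+2|Y^\Delta||(\partial Y)^\Delta|-\nu|Y^\Delta|^2, \tag{14}
$$

$$
\begin{aligned}
2Y^s\!\cdot F^s-c|Y^s|^2&\le2|Y^s|G^s+2L_u|Y^s||Y^\Delta|-(\nu+2L_u)|Y^s|^2\\
&\le2|Y^s|G^s+\tfrac\nu3|Y^\Delta|^2 .
\end{aligned}\tag{15}
$$

The last step uses $L_u^2/(\nu+2L_u)\le\nu/3$, which follows from $L_u\le\nu$.

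Let $D=\alpha_T^2+2ag_\Delta$. The last two terms of (14) sum to at most $|(\partial Y)^\Delta|^2/\nu$. So (13) gives

$$\mathcal E_c(Y^\Delta)\le D+J.$$

If we add the two identities, the same terms together with $\frac\nu3|Y^\Delta|^2$ sum to at most $\frac32|(\partial Y)^\Delta|^2/\nu$. So (12) and (13) give

$$
\mathcal E_c(Y^s)\le\alpha^2+2ag+D+\tfrac32J\le a^2+g^2+D+\tfrac32J .
$$

By (3),

$$
\|(Y,Z,N)\|_\star^2\le4a^2+2\sup_s\mathcal E_c(Y^s)+\mathcal E_c(Y^\Delta)\le\Sigma:=6a^2+2g^2+4(D+J).
$$

**The constants.** Use (12) and the elementary bounds

$$
8ag_\Delta\le\tfrac12a^2+32g_\Delta^2,\qquad
(x+\eta)^2\le2x^2+2\eta^2,\qquad
(\alpha'+g')^2\le\tfrac83(\alpha'^2+\beta'^2)+4\eta^2 .
$$

Together with (11) and $h^2\le31$, they give

$$
\begin{aligned}
\Sigma&\le4\alpha_T^2+\tfrac{21}2a^2+2g^2+32g_\Delta^2+8h^2(\alpha'+g')^2\\
&\le4\alpha_T^2+\tfrac{56}5\alpha^2+340\beta^2+64\beta_\Delta^2+\tfrac{64}3h^2(\alpha'^2+\beta'^2)+(404+32h^2)\eta^2\\
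&\le\tfrac78R^2+\tfrac{1396}{12544}R^2<R^2 .
\end{aligned}
$$

So the solution of (7) lies in $\mathcal B_R$. Also $\mathcal E_c(Y^\Delta)\le\Sigma/4\le R^2/4$, so $\Phi(w)\in W$ by (3) and (6).

### Step 3. Existence and uniqueness

The set $W$ is closed in $\mathcal L^2$, and by (1) it lies in the set on which $\Phi$ contracts. So $\Phi$ has a fixed point in $W$. The corresponding solution of (7) solves (V) and lies in $\mathcal B_R$. This proves (a).

For (b) and (c) we use the following fact.

> **(R)** Let $(u,w)\in\mathcal S\times\mathcal L^2$. If $(Y^s,Z^s,N^s)=\Gamma(\xi(s),A(s)Y^s+b(s,u,w))$ with $Y^s\in\mathcal S$ for every $s$, then this curve is $C^1$.

To prove it, let $(\mathcal A(s)y)_t=E_t\int_t^TA_r(s)y_r\,dr$. This is a $C^1$ curve of operators on $(\mathcal S,\|\cdot\|_{\infty,c})$, each of norm at most $2L_y/c\le\frac14$. So $(I-\mathcal A(s))^{-1}$ exists and is $C^1$.

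Now $(I-\mathcal A(s))Y^s$ is the first component of the $C^1$ curve $\Gamma(\xi(s),b(s,u,w))$. Hence $Y$ is $C^1$, and by Lemma 3 so are $Z$ and $N$. This proves (R).

By (R), any solution of (V) is the $C^1$ solution of (7) for $w=\pi(Y^\Delta,Z^\Delta)$. This $w$ is therefore a fixed point of $\Phi$. If the diagonal is small, then $\|w\|_{2,0}\le\sqrt\theta\rho$, and Step 1 allows only one such fixed point. This proves (b).

### Step 4. Equivalence with the system

A solution of (V) is $C^1$ by (R). Lemma 3 then gives the first and third lines of (S), with $(\mathcal Y,\mathcal Z)=(Y^\Delta,Z^\Delta)$.

Conversely, take a solution of (S) for which $(\mathcal Y,\mathcal Z)$ and $(Y^\Delta,Z^\Delta)$ are small. By (R), its second line is $C^1$, and the derivative solves the third line. The third line has only one solution, because $I-\mathcal A(s)$ is invertible. So $(\dot Y,\dot Z,\dot N)=\partial(Y,Z,N)$.

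Subtract the first line of (S) from the equation for $Y^\Delta$ given by Lemma 3. The terms $\partial Y^t_t$ cancel. Thus $Y^\Delta-\mathcal Y$ has terminal value $0$ and a driver bounded by $K|Y^\Delta-\mathcal Y|+G$. Here $G$ is as in (8), with $w=\pi(Y^\Delta,Z^\Delta)$ and $\tilde w=\pi(\mathcal Y,\mathcal Z)$.

Let $m=\mathcal E_k(Y^\Delta-\mathcal Y)^{1/2}$. By (4), (6) and (9),

$$
m\le\big(\tfrac47+K\sqrt{T/k}\big)m\le\big(\tfrac47+\tfrac14\big)m .
$$

So $m=0$ and $(\mathcal Y,\mathcal Z)=(Y^\Delta,Z^\Delta)$. The second line of (S) is then (V). This proves (c). ∎

## 5. Generators that are quadratic in all variables

By Lemma 4, the hypotheses of [6] exclude terms such as $|Z^s|^2$. The following complement covers such terms, with its own constants. It applies, for example, when $f$ is a quadratic form in $(y,\sigma^\top z,u,\sigma^\top v)$ with deterministic coefficients that are $C^1$ in $s$.

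Write $x=(y,z,u,v,p,q)$. Give $C^1([0,T];\mathcal S\times\mathcal L^2)$ the norm

$$
\|(y,z)\|_{C^1}=\sup_s\max\{\|y^s\|_{\infty,k},\ \|\partial y^s\|_{\infty,k},\ \|z^s\|_{2,k},\ \|\partial z^s\|_{2,k}\}.
$$

**Proposition 5.** *Let $\xi\in C^1([0,T];L^\infty)$, and let $f$ be $C^1$ in $(s,y,z)$. Suppose that, for constants $K\ge0$, $L>0$ and a modulus of continuity $\varpi$,*

$$
\max\{|\delta f|,|\delta\nabla f|\}\le K|\delta(y,u,p)|+L(|x|+|\tilde x|)|\delta x|\quad\text{at each fixed }s,
$$

$$
|\nabla f(s,x)-\nabla f(\tilde s,x)|\le\varpi(|s-\tilde s|)(1+|x|^2).
$$

*Put $k=48TK^2+1$, $C=3T+2+(1+T)^2$ and $R_0=1/(16LC)$. Suppose that $\max\{\alpha+2\beta,\ \alpha'+2\beta'\}\le R_0/2$, where these quantities are computed with weight $k$. Then (V) has exactly one $C^1$ solution with $\|(Y,Z)\|_{C^1}\le R_0$.*

*Proof.* Given $(y,z)$, let $x^s=(y^s,z^s,y^\Delta,z^\Delta,\partial y^s,\partial z^s)$. Minkowski's inequality gives $\|z^\Delta\|_{2,k}\le(1+T)\|(y,z)\|_{C^1}$. Hence $\|x^s\|_{2,k}^2\le C\|(y,z)\|_{C^1}^2$.

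Let $F^s=f(s,y^s,z^s,y^\Delta,z^\Delta)$. By the hypotheses and the Cauchy–Schwarz inequality, $\nabla f$ is continuous as a map $[0,T]\times(\mathcal S\times\mathcal L^2)^3\to\mathcal L^1$.

The quotient $(F^{\tilde s}-F^s)/(\tilde s-s)$ is the average of $\nabla f$ along the segment from $(s,y^s,z^s)$ to $(\tilde s,y^{\tilde s},z^{\tilde s})$, with $(p,q)$ equal to the difference quotient of $(y,z)$. So $F$ is $C^1$ in $\mathcal L^1$, with $\partial F^s=\nabla f(s,x^s)$.

Let $\Psi(y,z)$ consist of the first two components of $\Gamma(\xi,F)$. Apply (4) to this curve and to its derivative. This gives $\|\Psi(0)\|_{C^1}\le R_0/2$ and, on the ball of radius $R_0$,

$$
\|\delta\Psi\|_{C^1}\le\big(K\sqrt{3T/k}+4LCR_0\big)\|\delta(y,z)\|_{C^1}\le\tfrac12\|\delta(y,z)\|_{C^1}.
$$

So $\Psi$ is a contraction of that ball into itself. ∎
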